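\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}

\title{Common zeros of Touchard polynomials\\ and Wilf's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_n(X)=\sum_k S(n,k)X^k$ and $P_n=T_n/X$. Wilf conjectured that $T_n(-1)\ne0$ for $n>2$, that is, that $P_2=X+1$ is coprime to every later $P_n$. An proved this with at most one exception. We prove that for every $m\neq2$ the polynomial $P_m$ is coprime to every later $P_n$, with no exception. Hence at most one of all the pairs $P_m,P_n$ has a common factor. We also show that the sequence $T_n(-1)$ takes each value at most four times, and that a counterexample to Wilf's conjecture must be congruent to $74$ modulo $117$. Wilf's conjecture itself remains open.
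\end{abstract}

\section{Introduction}

Let $S(n,k)$ be the Stirling numbers of the second kind. The Touchard polynomials and the complementary Bell numbers are
\[
T_n(X)=\sum_{k=0}^nS(n,k)X^k,\qquad f(n)=T_n(-1).
\]
The values $f(0),\dots,f(9)$ are $1,-1,0,1,1,-2,-9,-9,50,267$. For $n\ge1$, the polynomial $P_n=T_n/X$ is monic with constant term $1$. Wilf conjectured that $f(n)\ne0$ for all $n>2$. Since $P_2=X+1$, this says that $P_2$ is coprime to $P_n$ for all $n>2$.

\subsection*{Previous results}

Yang \cite{Y} showed that $f$ has $O(x^{2/3})$ zeros up to $x$. De Wannemacker, Laffey and Osburn \cite[Theorem 1.2]{DLO} proved that
\begin{equation}\label{dlo}
f(n)=0\quad\Longrightarrow\quad n\equiv2\ \text{ or }\ 2944838\pmod{3145728}.
\end{equation}
An \cite{An} proved that \emph{there is at most one $n>2$ with $f(n)=0$}; see also Alexander \cite{Al}. Another proof was given by Amdeberhan, De Angelis and Moll \cite{ADM}, and was streamlined by De Angelis and Marcello \cite{DM}.

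Subbarao and Verma asked whether $f$ takes each value only finitely often, and whether $1$ and $-9$ are its only repeated values (see \cite{C}). In 2026 Campbell \cite{C} answered the first question affirmatively. He remarked, without giving a proof or a constant, that his approach also yields a uniform bound.

As for common zeros other than $-1$, the zeros of $T_n$ are real and simple \cite{H}, which implies that $P_n$ and $P_{n+1}$ are coprime. It is conjectured in \cite[\S4.1]{DLO} that $P_n(-X^2)$ is irreducible for $n>3$, and this is checked there for $n\le500$. That conjecture would imply that the $P_n$ are pairwise coprime. I know of no earlier theorem covering all pairs.

\subsection*{New results}

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] If $m\ne n$, then $T_m$ and $T_n$ have no common zero in $\mathbb C\setminus\{0,-1\}$.
\item[(b)] There is at most one pair $1\le m<n$ for which $P_m$ and $P_n$ are not coprime in $\Q[X]$. If this pair exists, then $m=2$.
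\end{enumerate}
\end{theorem}

An's theorem is part (b) restricted to the pairs with $m=2$. For every other $m$, part (b) proves the analogue of Wilf's conjecture in full. It also shows that Wilf's conjecture is equivalent to the pairwise coprimality of the $P_n$. Since $\sum_n T_n(\alpha)z^n/n!=\exp(\alpha(e^z-1))$, part (a) says that for $\alpha\ne0,-1$ this function has at most one vanishing Taylor coefficient.

The other two theorems strengthen what is known at the point $-1$ itself.

\begin{theorem}\label{fibres}
For every integer $c$, the equation $f(n)=c$ has at most four solutions $n\ge0$. It has at most two if $8\mid c$, and at most one if $c\equiv2$ or $4\pmod 8$.
\end{theorem}

The case $c=0$ is again An's theorem. The last assertion answers the second question of Subbarao and Verma for values in two residue classes modulo $8$.

\begin{theorem}\label{three}
If $N>2$ and $f(N)=0$, then $N\equiv74\pmod{117}$.
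\end{theorem}

By \cite[\S3]{An} and \eqref{dlo}, such an $N$ is restricted to explicit classes modulo $3\cdot 2^k$. Theorem~\ref{three} in addition determines $N$ modulo $9$ and modulo $13$. I have not been able to exclude this last possible zero, so \emph{Wilf's conjecture is not proved here}.

\subsection*{Method}

We use Rota's linear functional \cite{R}. Lemma~\ref{div} extends Touchard's congruence, in the spirit of \cite{LPS} and \cite[Lemma 4]{An}. For Theorem~\ref{main} we write $T_n(a)$ as a sum of two $2$-adic units and study the logarithm $h(n)$ of their ratio. An exact symmetry $h(0)=-h(1)$, together with some congruences, shows that $h$ cannot vanish twice.

Treating the index as a $p$-adic variable goes back to Skolem. Kadets and Mangoubi \cite{KM} recently used this idea to bound root sharing among Legendre polynomials. The proof of Theorem~\ref{fibres} makes Campbell's interpolation argument \cite{C} quantitative. None of the proofs assumes the earlier results quoted above.

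\section{The functional $L$}

Let $\Lambda$ be a commutative ring and $a\in\Lambda$. Write $(x)_k=x(x-1)\cdots(x-k+1)$. Define a $\Lambda$-linear map $L:\Lambda[x]\to\Lambda$ by $L((x)_k)=a^k$. Then $L(x^n)=T_n(a)$. Checking on the basis $g=(x-1)_k$ gives
\begin{equation}\label{shift}
L(xg(x))=aL(g(x+1)).
\end{equation}
By iteration, $L((x)_jg(x))=a^jL(g(x+j))$. Fix a prime $p$ and put $y=(x)_p-a^p$. Then
\begin{equation}\label{parts}
L(yg)=a^pL\bigl(g(x+p)-g(x)\bigr).
\end{equation}

Let $I_k$ be the ideal of $\Lambda[x]$ generated by the elements $p^iy^j$ with $i,j\ge 0$ and $2i+j\ge k$. Thus $I_k=\Lambda[x]$ for $k\le0$, $I_1=(p,y)$, $p\in I_2$, and $I_jI_k\subseteq I_{j+k}$.

\begin{lemma}\label{div}
For $k\ge0$ we have $L(I_k)\subseteq p^{\lceil k/2\rceil}\Lambda$.
\end{lemma}

\begin{proof}
Let $k\ge1$, so that $I_k=(y^k)+pI_{k-2}$. For $g\in\Lambda[x]$ write $y(x+p)=y+pu$ and $g(x+p)=g+pu'$ with $u,u'\in\Lambda[x]$. By the binomial theorem,
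\[
(y+pu)^{k-1}(g+pu')-y^{k-1}g\in pI_{k-2}.
\]
So \eqref{parts} gives $L(y^kg)\in pL(I_{k-2})$. Hence $L(I_k)\subseteq pL(I_{k-2})$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{sep}
For $n\ge1$, the reduction of $P_n$ modulo $2$ has no multiple root in $\overline{\F}_2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{div} to $yx^j\in I_1$, with $\Lambda=\Z[X]$, $a=X$ and $p=2$. This gives
\[
T_{j+2}\equiv T_{j+1}+X^2T_j\pmod2\qquad(j\ge0).
\]
The Stirling recurrence gives $T_{n+1}=X(T_n+T_n')$. A multiple root $\xi$ of $P_n$ modulo $2$ is nonzero, since $P_n(0)=1$, and it satisfies $T_n(\xi)=T_{n+1}(\xi)=0$. Running the displayed recurrence backwards gives $T_0(\xi)=0$. But $T_0=1$.
\end{proof}

\section{A $2$-adic decomposition of $T_n(a)$}\label{local}

In this section $p=2$, and $\Lambda=\OO$ is the ring of integers of a finite unramified extension of $\Q_2$. We take $a\in\OO^\times$. The polynomial $y=x^2-x-a^2$ is separable modulo $2$. After a further unramified extension we may therefore assume that
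\[
y=(x-\theta_1)(x-\theta_2),\qquad \theta_1+\theta_2=1,\qquad\theta_1\theta_2=-a^2.
\]
Both $\theta_i$ are units, and $\theta_1-\theta_2\equiv1\pmod2$.

\subsection{Splitting the functional}

Let $B$ be the completion of $\OO[x]$ at the ideal $(2,y)$. This ideal is the product of the comaximal ideals $\mathfrak m_i=(2,x-\theta_i)$, so
\[
B=\OO[[x-\theta_1]]\times\OO[[x-\theta_2]].
\]
Let $\varepsilon_1,\varepsilon_2$ be the corresponding idempotents. Since $(2,y)^k\subseteq I_k$, Lemma~\ref{div} shows that $L$ extends continuously to $B$, and that $L(y^kB)\subseteq2^{\lceil k/2\rceil}\OO$.

The substitution $x\mapsto x+1$ exchanges $\mathfrak m_1$ and $\mathfrak m_2$. It therefore extends to a continuous automorphism of $B$ that exchanges $\varepsilon_1$ and $\varepsilon_2$. Identities \eqref{shift} and \eqref{parts} hold on $B$ by continuity.

Put $L_i(g)=L(\varepsilon_ig)$. Then $L=L_1+L_2$, and
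\begin{gather}
L_1(x)=aL_2(1),\qquad L_2(x)=aL_1(1),\label{swap}\\
L_i(yg)=a^2L_i\bigl(g(x+2)-g(x)\bigr),\label{partsi}\\
L_i\bigl((x-\theta_i)^k\bigr)\in2^{\lceil k/2\rceil}\OO.\label{divi}
\end{gather}
For \eqref{divi}, note that the other linear factor of $y$ is a unit in $\OO[[x-\theta_i]]$, so $\varepsilon_i(x-\theta_i)^k\in y^kB$.

By \eqref{divi}, $L_i(x^n)\equiv\theta_i^nL_i(1)\pmod2$. With \eqref{swap} this gives $\theta_1L_1(1)\equiv aL_2(1)\pmod2$. Since $L_1(1)+L_2(1)=1$, both $L_i(1)$ are units. Hence every $L_i(x^n)$ is a unit.

Let $\log:\OO^\times\to2\OO$ be the $2$-adic logarithm. It is a homomorphism that vanishes on roots of unity, including $-1$. Its power series gives, for $u\in\OO$,
\begin{equation}\label{log}
\log(1+2u)\equiv2(u+u^2)\pmod 4,\qquad
\log(1+2^ju)\equiv2^ju\pmod{2^{j+1}}\quad(j\ge2).
\end{equation}
In particular, units that are congruent modulo $2^j$ have logarithms congruent modulo $2^j$. Define
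\[
h(n)=\log L_1(x^n)-\log L_2(x^n)\in2\OO.
\]
Since $T_n(a)=L_1(x^n)+L_2(x^n)$,
\begin{equation}\label{zero}
T_n(a)=0\quad\Longrightarrow\quad h(n)=0.
\end{equation}
Moreover, \eqref{swap} gives the exact identity
\begin{equation}\label{sym}
h(0)=-h(1).
\end{equation}

\subsection{Congruences for $h$}

Put $b=a^{-2}$ and $\beta=b+b^2$, and define
\[
D(n)=h(n+4)-h(n),\qquad K(n)=h(n+1)-h(n)-h(1)+h(0).
\]

\begin{proposition}\label{cong}
We have
\begin{equation}\label{K}
K(1)\equiv2\beta\pmod4,\qquad K(2)\equiv4b^2\pmod8,\qquad K(4)\equiv8b^2\pmod{16}.
\end{equation}
For all integers $n,t\ge0$,
\begin{equation}\label{D}
D(n)\equiv4\beta\pmod8,\qquad h(n+4t)-h(n)-tD(n)\in16t\,\OO.
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 we fix $i\in\{1,2\}$. Write $\theta=\theta_i$ and
\[
\tau=\frac1\theta,\qquad\sigma=\frac{a^2}{\theta^2}=1-\tau,\qquad w=\frac x\theta-1,\qquad E=\frac{L_i}{L_i(1)}.
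\]
Both $\sigma$ and $\tau$ are units. Put $\nu_k=E(w^k)$ and $U(n)=E((1+w)^n)$. Then $\nu_0=1$, and $\nu_k\in2^{\lceil k/2\rceil}\OO$ by \eqref{divi}. Thus $U(0)=1$ and $U(n)\equiv1\pmod2$. Finally put
\[
\lambda(n)=\log L_i(x^n)=\log L_i(1)+n\log\theta+\log U(n).
\]

\medskip\noindent\emph{Step 1: the moments $\nu_k$.}
We have $y/\theta^2=w^2+(2-\tau)w$, and $x\mapsto x+2$ sends $w$ to $w+2\tau$. So \eqref{partsi} with $g=w^k$ reads
\begin{equation}\label{mom}
\nu_{k+2}+(2-\tau)\nu_{k+1}=\sigma\sum_{j=1}^k\binom kj(2\tau)^j\nu_{k-j}.
\end{equation}
The $j$th term on the right has valuation at least $(k+j)/2$.

Take $k=2r-1$ and reduce modulo $2^{r+1}$. Then $\nu_{k+2}$ and the terms with $j\ge2$ vanish, leaving $\nu_{2r}\equiv2\sigma\nu_{2r-2}$. By induction,
\begin{equation}\label{even}
\nu_{2r}\equiv(2\sigma)^r\pmod{2^{r+1}}\qquad(r\ge0).
\end{equation}
Now take $k=2r$ and reduce modulo $2^{r+2}$. The terms with $j\ge3$ vanish. So does the term $j=1$, which is $4r\sigma\tau\nu_{2r-1}$. By \eqref{even}, the term $j=2$ is congruent to $2^{r+1}r\tau^2\sigma^r$. Therefore
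\begin{equation}\label{odd}
\nu_{2r+1}\equiv2^{r+1}\sigma^r(\sigma/\tau+r\tau)\pmod{2^{r+2}}\qquad(r\ge0).
\end{equation}

\medskip\noindent\emph{Step 2: increasing the index by one.}
Put $\gamma_k=\nu_{k+1}-\nu_1\nu_k$. By \eqref{even} and \eqref{odd},
\begin{align*}
\gamma_1&\equiv2\sigma\pmod4,&\gamma_2&\equiv4\sigma\tau\pmod8,\\
\gamma_3&\equiv0\pmod4,&\gamma_4&\equiv0\pmod{16}.
\end{align*}
We have $U(n+1)-U(n)U(1)=\sum_{k\ge1}\binom nk\gamma_k$. Since $1+\tau\equiv\sigma\pmod2$, this gives
\begin{align*}
U(2)-U(1)^2&=\gamma_1\equiv2\sigma\pmod4,\\
U(3)-U(2)U(1)&=2\gamma_1+\gamma_2\equiv4\sigma^2\pmod8,\\
U(5)-U(4)U(1)&=4\gamma_1+6\gamma_2+4\gamma_3+\gamma_4\equiv8\sigma^2\pmod{16}.
\end{align*}
Divide by $U(n)U(1)\equiv1\pmod2$ and apply \eqref{log}:
\begin{equation}\label{one}
\lambda(n+1)-\lambda(n)-\lambda(1)+\lambda(0)\equiv
\begin{cases}
2(\sigma+\sigma^2)\pmod4,&n=1,\\
4\sigma^2\pmod8,&n=2,\\
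8\sigma^2\pmod{16},&n=4.
\end{cases}
\end{equation}

\medskip\noindent\emph{Step 3: increasing the index by a multiple of four.}
Let $J_k$ be the ideal of $\OO[w]$ generated by the elements $2^lw^j$ with $2l+j\ge k$. Then $E(J_k)\subseteq2^{\lceil k/2\rceil}\OO$. The polynomial $W=(1+w)^4-1$ lies in $J_4$ and is congruent to $2w^2+w^4$ modulo $J_5$. Hence
\[
(1+w)^nW^k\equiv(2w^2+w^4)^k\pmod{J_{4k+1}}.
\]
Fix $n$ and put $e_k=E((1+w)^nW^k)/U(n)$. By \eqref{even},
\[
e_k\equiv\sum_{j=0}^k\binom kj2^{k-j}\nu_{2k+2j}\equiv4^k(\sigma+\sigma^2)^k\pmod{2^{2k+1}}.
\]
In particular $e_k\equiv e_1^k\pmod{2^{2k+1}}$. For $t\ge1$, expanding $(1+W)^t$ gives
\[
\frac{U(n+4t)}{U(n)}-(1+e_1)^t
=t\sum_{k=2}^t\binom{t-1}{k-1}\frac{e_k-e_1^k}{k}\in16t\,\OO,
\]
because $2k+1-v_2(k)\ge4$ for $k\ge2$. Since $1+e_1=U(n+4)/U(n)$, taking logarithms yields
\begin{equation}\label{four}
\lambda(n+4t)-\lambda(n)-t\bigl(\lambda(n+4)-\lambda(n)\bigr)\in16t\,\OO.
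\end{equation}
This also holds trivially for $t=0$. As $4\log\theta\in8\OO$, we have in addition
\begin{equation}\label{slope}
\lambda(n+4)-\lambda(n)=4\log\theta+\log(1+e_1)\equiv4(\sigma+\sigma^2)\pmod8.
\end{equation}

\medskip\noindent\emph{Step 4: subtraction.}
The two values $\sigma_i=1-1/\theta_i$ satisfy
\[
\sigma_1-\sigma_2=\frac{\theta_1-\theta_2}{\theta_1\theta_2}\equiv b,\qquad
\sigma_1^2-\sigma_2^2\equiv b^2\pmod2.
\]
Subtracting the case $i=2$ from the case $i=1$ in \eqref{one}, \eqref{four} and \eqref{slope} proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proposition}\label{once}
Let $\OO$ be the ring of integers of a finite unramified extension of $\Q_2$. If the residue of $a\in\OO$ does not lie in $\F_2$, then $T_n(a)=0$ for at most one $n\ge0$.
\end{proposition}

\begin{proof}
The element $a$ is a unit, so Section~\ref{local} applies. The residue of $b=a^{-2}$ is neither $0$ nor $1$, so $\beta=b(1+b)$ is a unit. Also
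\begin{equation}\label{unit}
b^2+j\beta\ \text{ is a unit for every }j\in\Z,
\end{equation}
since it is congruent to $b^2$ or $b$ modulo $2$.

By \eqref{sym},
\begin{equation}\label{step}
h(n+1)-h(n)=K(n)+2h(1),
\end{equation}
and $2h(1)\in4\OO$. Since $K(0)=0$, \eqref{K} gives
\begin{equation}\label{mod4}
h(0)\equiv h(1),\qquad h(2)\equiv h(3)\equiv h(1)+2\beta\pmod4.
\end{equation}
By \eqref{D}, the residue of $h(n)$ modulo $4$ depends only on $n$ modulo $4$.

Suppose that $T_m(a)=T_n(a)=0$ with $m\ne n$. Then $m,n\ge2$, and $h(m)=h(n)=0$ by \eqref{zero}. By \eqref{mod4}, the residues of $m$ and $n$ modulo $4$ lie both in $\{0,1\}$ or both in $\{2,3\}$. Up to exchanging $m$ and $n$, there are three cases.

\medskip\noindent\emph{Case 1: $n=m+4t$ with $t\ge1$.}
By \eqref{D}, $tD(m)\in16t\,\OO$. This contradicts $D(m)\equiv4\beta\pmod8$.

\medskip\noindent\emph{Case 2: $m=2+4s$ and $n=3+4t$.}
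Here $h(2)\equiv0\pmod4$, so \eqref{mod4} gives $2h(1)\equiv4\beta\pmod8$. By \eqref{D}, \eqref{step} and \eqref{K},
\[
0=h(n)-h(m)\equiv K(2)+2h(1)+4(t-s)\beta\equiv4\bigl(b^2+(1+t-s)\beta\bigr)\pmod8.
\]
This contradicts \eqref{unit}.

\medskip\noindent\emph{Case 3: $m=4s$ and $n=1+4t$, with $s,t\ge1$.}
By \eqref{sym},
\[
\bigl(h(m)-h(0)\bigr)+\bigl(h(n)-h(1)\bigr)=0.
\]
So \eqref{D} gives $sD(0)+tD(1)\in16\gcd(s,t)\,\OO$. Dividing by $\gcd(s,t)$, we obtain coprime integers $s',t'$ with
\[
s'D(0)+t'D(1)\equiv0\pmod{16}.
\]
Modulo $8$ this says $4(s'+t')\beta\equiv0$. So $s'+t'$ is even, and hence $s'$ and $t'$ are both odd. Now $D(1)-D(0)=K(4)\equiv8b^2\pmod{16}$. Therefore
\[
0\equiv(s'+t')D(0)+t'K(4)\equiv8\Bigl(\frac{s'+t'}2\,\beta+b^2\Bigr)\pmod{16}.
\]
This again contradicts \eqref{unit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Suppose that $\alpha\ne0,-1$ is a common zero of $T_m$ and $T_n$, where $m\ne n$. Then $m,n\ge2$. The minimal polynomial $Q$ of $\alpha$ is a monic divisor of $P_m$ and $P_n$ in $\Z[X]$, so $Q(0)=\pm1$. As $T_n(1)>0$, we have $\alpha\ne\pm1$, and hence $\deg Q\ge2$.

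By Lemma~\ref{sep}, the roots of $Q$ modulo $2$ are simple. They are also nonzero, so at least one of them lies outside $\F_2$. Hensel's lemma lifts it to a root $a$ of $Q$ in the ring of integers of a finite unramified extension of $\Q_2$. Then $T_m(a)=T_n(a)=0$, contrary to Proposition~\ref{once}.

(b) Suppose that $1\le m<n$ and that $P_m,P_n$ have a common zero. It is not $0$, so by (a) it is $-1$. Thus $f(m)=f(n)=0$. By An's theorem, which is reproved below as the case $c=0$ of Theorem~\ref{fibres}, $f$ has at most two zeros. Its least zero is $2$. So $m=2$, and $n$ is the only other zero.
\end{proof}

\section{The point $-1$}

From now on $\Lambda=\Z$ and $a=-1$, so that $L(x^n)=f(n)$.

We need a few residues of $f$. They can be computed from $f(n+1)=-\sum_k\binom nkf(k)$, which is \eqref{shift} with $g=x^n$. Shorter recurrences are also available. For $C_k=\sum_j\binom kj(x)_j$ and $g\in\Z[x]$,
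\[
L(C_kg)=L\Bigl(\sum_j(-1)^j\binom kjg(x+j)\Bigr)\in k!\,\Z,
\]
because the $k$th difference of a polynomial in $\Z[x]$ lies in $k!\,\Z[x]$. Write $f_n=f(n)$. Taking $k=10$ and $k=9$ gives, for $n\ge10$,
\begin{align*}
f_n\equiv{}&35f_{n-1}-43f_{n-2}+10f_{n-3}+115f_{n-4}-11f_{n-5}\\
&\quad+95f_{n-6}+82f_{n-7}-3f_{n-8}-33f_{n-9}-f_{n-10}\pmod{256},\\
f_n\equiv{}&-6f_{n-2}-12f_{n-3}-12f_{n-4}+6f_{n-5}\\
&\quad-11f_{n-6}+6f_{n-7}-6f_{n-8}-f_{n-9}\pmod{27}.
\end{align*}
All residues listed below follow from these recurrences and the ten values in the introduction.

\begin{proof}[Proof of Theorem~\ref{fibres}]
Take $p=2$, so $y=x^2-x-1$ and $x^3-1\in I_1$. Applying $u^2-1=(u-1)^2+2(u-1)$ twice gives $x^6-1\in I_2$ and $x^{12}-1\in I_4$. For $0\le r<12$ and $t\ge0$,
\[
g_r(t):=f(r+12t)=\sum_{k\ge0}d_k\binom tk=\sum_{k\ge0}q_k\,(t)_k,
\]
where
\[
d_k=L\bigl(x^r(x^{12}-1)^k\bigr)=\sum_j(-1)^{k-j}\binom kjf(r+12j),\qquad q_k=\frac{d_k}{k!}.
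\]
Lemma~\ref{div} gives $v_2(d_k)\ge2k$. Hence $v_2(q_k)\ge k+s_2(k)$, where $s_2$ is the binary digit sum. In particular,
\begin{equation}\label{tail}
v_2(q_k)\ge3\ \ (k\ge2),\qquad v_2(q_k)\ge5\ \ (k\ge3),\qquad v_2(q_k)\ge7\ \ (k\ge5).
\end{equation}

We use the following criterion.
\begin{quote}
$(*)$ If some $j$ with $1\le j\le M$ satisfies $v_2(q_j)<v_2(q_k)$ for all $k>M$, then $g_r$ takes each value at most $M$ times.
\end{quote}
To see this, note that $q_k\to0$ in $\Z_2$, so $g_r(t)-c$ is a power series in $t$ whose coefficients tend to $0$. Divide it by the largest power of $2$ that divides all of $q_0-c,q_1,q_2,\dots$. Since $(t)_k$ is monic of degree $k$, the result reduces modulo $2$ to a nonzero polynomial of degree at most $M$. By Strassmann's theorem \cite[\S4.5.1]{Co}, such a series has at most $M$ zeros in $\Z_2$.

The residues modulo $256$ are as follows.
\[
\begin{array}{c|rrrrrrrrrrrr}
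r&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
f(r)&1&255&0&1&1&254&247&247&50&11&157&124\\
f(r+12)&189&155&96&205&237&254&203&163&58&143&57&84\\
d_1&188&156&96&204&236&0&212&172&8&132&156&216
\end{array}
\]
Also, modulo $256$,
\[
f(26)\equiv96,\quad f(29)\equiv126,\quad f(32)\equiv194,\quad f(35)\equiv204,\quad f(41)\equiv254.
\]
Together with \eqref{tail}, these show that $(*)$ applies in every class:
\begin{itemize}
\item If $r\not\equiv2\pmod3$, then $v_2(q_1)=2$. Take $M=1$.
\item If $r=8$ or $11$, then $v_2(q_1)=3$. Also $d_2\equiv128$ or $160\pmod{256}$ respectively, so $v_2(q_2)\ge4$. Take $M=1$.
\item If $r=2$, then $d_2\equiv160\pmod{256}$, so $v_2(q_2)=4$. Take $M=2$.
\item If $r=5$, then $d_3\equiv128\pmod{256}$, so $v_2(q_3)=6$. Take $M=4$.
\end{itemize}

Finally, $g_r(t)\equiv f(r)+td_1\pmod{16}$. So $g_r$ is constant modulo $4$ for every $r$, and constant modulo $8$ for $r=2,5,8,11$. The solutions of $f(n)=c$ are therefore confined as follows.
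\[
\begin{array}{c|c|c}
c&\text{possible }n\bmod12&\text{number of solutions}\\\hline
1\bmod4&0,3,4,10&\le4\\
3\bmod4&1,6,7,9&\le4\\
0\bmod8&2&\le2\\
2\bmod8&8&\le1\\
4\bmod8&11&\le1\\
6\bmod8&5&\le4
\end{array}
\]
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Take $p=3$, so $y\equiv x^3-x+1\pmod3$. Modulo $I_1$ we have $x^3\equiv x-1$ and $x^9\equiv x-2$, whence $x^{13}\equiv(x)_3\equiv-1$. Put $u=-x^{13}-1\in I_1$. Then
\[
-x^{39}-1=u^3+3u^2+3u\in I_3.
\]
For $0\le r<39$ and $t\ge0$, we now write
\[
G_r(t):=(-1)^tf(r+39t)=\sum_{k\ge0}q_k\,(t)_k,\qquad q_k=\frac{L\bigl(x^r(-x^{39}-1)^k\bigr)}{k!}.
\]
For $k\ge1$, Lemma~\ref{div} gives $v_3(q_k)\ge\frac{3k}2-\frac{k-1}2>k$. So $9\mid q_1$, and
\begin{equation}\label{lin}
G_r(t)-f(r)-tq_1\in27t\,\Z_3,\qquad q_1=-f(r+39)-f(r).
\end{equation}

Let $f(N)=0$ and write $N=r+39t$. By the last table, $r\equiv2\pmod3$. The residues modulo $27$ are
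\[
\begin{array}{c|rrrrrrrrrrrrr}
r&2&5&8&11&14&17&20&23&26&29&32&35&38\\\hline
f(r)&0&25&23&7&16&14&9&1&10&22&21&9&8
\end{array}
\]
together with $f(41)\equiv9$, $f(59)\equiv18$ and $f(74)\equiv0$. By \eqref{lin} we need $9\mid f(r)$, so $r\in\{2,20,35\}$.
\begin{itemize}
\item If $r=2$, then $f(r)=0$ and $q_1\equiv-9\pmod{27}$. By \eqref{lin}, $v_3(G_2(t))=2+v_3(t)$ for $t\ge1$. So $t=0$ and $N=2$.
\item If $r=20$, then $q_1\equiv0\pmod{27}$. So $G_{20}(t)\equiv9\pmod{27}$ for all $t$, and there is no zero.
\item If $r=35$, then $G_{35}(t)\equiv9(1-t)\pmod{27}$. So $t\equiv1\pmod3$, that is, $N\equiv74\pmod{117}$.\qedhere
\end{itemize}
\end{proof}

By Hensel's lemma, the power series $G_{35}$ does have a unique zero in $\Z_3$, so higher powers of $3$ alone cannot remove the last class. Wilf's conjecture is equivalent to the statement that this zero is not a nonnegative integer.

\end{document}
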